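\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\oi}{[0,1]}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\newword}[1]{\textsl{#1}}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Automatic hyperbolicity]{Automatic hyperbolicity for automorphisms\\ of the free two-generated MV-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphisms of the free MV-algebra on two generators are dual to the homeomorphisms of the unit square that are piecewise affine with integer coefficients. Panti constructed a family of them with the Bernoulli property, finding an invariant cone field by a computation specific to that family. We show that a cone field is forced by arithmetic. Assume that such a homeomorphism is a twist near the four corners, or near the points of some rational grid, and assume nothing about it elsewhere. Then almost every nonfixed orbit passing close to these points either runs on an invariant polygon or has nonzero Lyapunov exponents. If the map is topologically mixing, it is Bernoulli on an open dense set. As an application we exhibit a germ along the boundary of the square all of whose extensions have positive metric entropy. Dropping the twist condition, we define a homomorphism of the group of orientation-preserving automorphisms with image of infinite rank, and prove that every totally ergodic automorphism outside its kernel is Bernoulli.
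\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 37D25; 37E30}

\maketitle

\section{Preliminaries}

We write $\Free_2$ for the free MV-algebra on two generators, that is, the algebra of two-variable formulas of \L ukasiewicz logic modulo equivalence. By McNaughton's theorem its elements are the continuous functions $\oi^2\to\oi$ that are piecewise affine with integer coefficients~\cite{CDM}. Its automorphisms are the maps $\sigma(f)=f\circ S$, where $S$ is a \newword{McNaughton homeomorphism}~\cite[\S1]{Panti}. This is a homeomorphism of $\oi^2$ which, on each cell of a finite complex of rational polygons, has the form $S(p)=Ap+b$ with $A\in\GL_2(\Zbb)$ and $b\in\Zbb^2$. We consider only orientation-preserving ones, so that all matrices lie in $\Gamma=\SL_2(\Zbb)$.

An integer vector is \newword{primitive} if its entries are relatively prime. If $r$ is primitive, a segment with displacement $sr$ has \newword{lattice length} $|s|$. McNaughton homeomorphisms preserve lattice length, Lebesgue measure $\lambda$, and the denominators of rational points. One that fixes the four corners fixes the boundary pointwise.

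A point is \newword{generic} if it lies on no rational line. The generic points form an invariant set of full measure, and near each of them every iterate $S^n$ is affine. We write $A_n=A_n(p)\in\Gamma$ for the differential of $S^n$ at $p$. Then
\begin{equation}\label{eq:cong}
S^np\equiv A_n(p)\,p\pmod{\Zbb^2}.
\end{equation}
No element of $\Gamma$ other than the identity fixes a generic point modulo $\Zbb^2$.

A \newword{hyperbolic component} of $S$ is an invariant set of positive measure on which $S$ is ergodic and has nonzero Lyapunov exponents. We use two facts from Pesin theory~\cite{Pesin}, in its version for maps with singularities~\cite[Parts I, II]{KS}; see also~\cite{CH} for the Bernoulli property. The hypotheses of that theory hold here, since the singularities lie on finitely many segments and the map is affine off them.
\begin{itemize}
\item[(P1)] Up to a null set, the points with nonzero exponents form a union of at most countably many hyperbolic components. Each component is a disjoint union of sets $H_0,\ldots,H_{k-1}$, cyclically permuted by $S$, on each of which $S^k$ is isomorphic to a Bernoulli shift. In particular, if there is a hyperbolic component then $S$ has positive entropy.
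\item[(P2)] Almost every point of a hyperbolic component $H$ is interior to a local stable segment and to a local unstable segment. These have different directions, and shrink under forward and backward iteration, respectively. They are absolutely continuous in the following two senses. A subset of full measure in $H$ contains length-almost all points of both segments of almost every $p\in H$. A segment meeting transversally the stable segments of all points in a set of positive measure meets their union in a set of positive length.
\end{itemize}

Fix $d\ge1$ and let $\Lambda=d^{-1}\Zbb^2$. Suppose that $S$ fixes every $z\in\Lambda\cap\oi^2$; some power of any McNaughton homeomorphism does. Near $z$ we have $S(z+v)=z+\psi_zv$, where $\psi_z$ is a positively homogeneous piecewise-linear homeomorphism of the tangent cone to the square at $z$. We say that $S$ \newword{twists on} $\Lambda$ if on these cones there are functions $J_z\ge0$, not all identically zero, such that:
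\begin{itemize}
\item[(T1)] $J_z$ is continuous, positively homogeneous and piecewise linear, it vanishes on at least one ray, and each of its nonzero linear pieces has relatively prime integer coefficients;
\item[(T2)] $J_z\circ\psi_z=J_z$, and $\psi_zv=v$ whenever $J_z(v)=0$;
\item[(T3)] $\det(v,\psi_zv)$ is nonzero whenever $J_z(v)>0$, and its sign does not depend on $z$ or $v$.
\end{itemize}
Thus near each point of $\Lambda$ the map slides a family of parallel broken lines along themselves, always in the same sense. For $d=1$ this is a condition on the germs of $S$ at the four corners.

\section{Statement of the results}

In~\cite{Panti} two McNaughton homeomorphisms $R_1$ and $R_2^2$ are constructed, and the products $B_{lm}=R_2^{4m}\circ R_1^{3l}$, for $l,m\ge1$, are proved to be Bernoulli. The map $R_1$ slides along themselves the triangles parallel to the boundaries of the two halves of the square, so it twists on $\Zbb^2$. The map $R_2$ is the identity near the corners. Hence $B_{lm}$ twists on $\Zbb^2$. So does $G\circ R_1^l$, for every $l\ne0$ and \emph{every} McNaughton homeomorphism $G$ that is the identity near the corners. Our main result says that this local property already governs the dynamics.

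\begin{theorem}\label{main}
Let $S$ be a McNaughton homeomorphism that twists on $\Lambda$. There is an open neighbourhood $N$ of $\Lambda\cap\oi^2$ in the square with the following properties, where $V$ is the set of points of $N$ moved by $S$, and $U=\bigcup_{n\in\Zbb}S^nV$.
\begin{enumerate}
\item Almost every point of $U$ either belongs to a hyperbolic component, or lies on an $S$-invariant simple closed polygon along which $S$ is an irrational rotation.
\item Either $S$ has positive entropy with respect to $\lambda$, or the functions $J_z$ extend from $V$ to a continuous $S$-invariant function on $U$.
\item If $S$ is topologically transitive, then the open dense set $U$ is a single hyperbolic component, up to a null set. If all powers $S^k$, $k\ge1$, are transitive, in particular if $S$ is topologically mixing, then $S$ is Bernoulli on $U$.
\item $S$ is Bernoulli on the whole square if and only if, for every $k\ge1$, almost every orbit of $S^k$ is dense.
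\end{enumerate}
\end{theorem}

Away from $\Lambda$ the map may have elliptic islands, tangencies, and twists of either sense. None of these can undo the expansion acquired near $\Lambda$. The next statement shows this in concrete form.

\begin{corollary}\label{germ}
There is an explicit McNaughton homeomorphism $S_0$ with the following property. Every McNaughton homeomorphism that agrees with $S_0$ near the boundary of the square has nonzero Lyapunov exponents almost everywhere on some neighbourhood of the boundary, and therefore has positive entropy.
\end{corollary}

Our second theorem requires no twist condition. Let $E$ be an oriented interior edge of a complex defining $S$, with primitive direction $r$ and lattice length $|E|$. The number $t(E)=\det(p,r)\in\Qbb/\Zbb$ is the same for all $p\in E$. Let $P_+$ and $P_-$ be the matrices of $S$ on the two sides of $E$, with $P_+$ on the side where $\det(\cdot,r)$ is larger. They agree on $r$, so $P_+=P_-\pi_r^{b(E)}$ for some integer $b(E)$, where $\pi_r\xi=\xi+\det(\xi,r)\,r$. We put
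$$
\Phi_t(S)=\sum_{t(E)=t}b(E)\,|E|,\qquad \Phi(S)=\bigl(\Phi_t(S)\bigr)_{t\in\Qbb/\Zbb}.
$$
This does not change under subdivision of the complex.

\begin{theorem}\label{flux}
The map $\Phi$ is a homomorphism, and its image is an abelian group of infinite rank. Let $\Phi(S)\ne0$. If $S$ is ergodic, then it has nonzero Lyapunov exponents and positive entropy. If all powers $S^k$, $k\ge1$, are ergodic, then $S$ is Bernoulli.
\end{theorem}

From the side of ergodic theory, the difficulty in proving positive metric entropy for an area-preserving map is that expansion gained along one stretch of an orbit may be cancelled along a later one. Earlier work meets it in two main ways.
\begin{enumerate}
\item One finds an invariant cone field by inspecting the map along the entire region that the orbits visit. This is done for linked twist maps~\cite{W80,Przytycki,MyersHill}, for the piecewise-linear standard map~\cite{W81}, for Devaney's piecewise-linear model~\cite{Devaney}, and for $B_{lm}$. It depends on the explicit form of the map, and often on the signs and strengths of the twists.
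\item One dispenses with a global cone field by perturbing the map, as Berger and Turaev do~\cite{BT}, or by assuming very strong expansion on most of the phase space. The recent proofs that the standard map has positive entropy at large parameters~\cite{OpenAI,Slijepcevic} are of the second kind.
\end{enumerate}
Theorem~\ref{main} uses no perturbation, no large parameter, and no information outside a neighbourhood of finitely many points. It uses instead the congruence~\eqref{eq:cong}, together with the fact that a nonzero integer vector has length at least~$1$. The method is accordingly confined to integer coefficients.

From the side of algebraic logic, the corners are the four classical truth-value assignments, and for $d=1$ the hypothesis concerns only the behaviour of the substitution $\sigma$ near them. The dual of $\sigma$ is topologically transitive if and only if for all nonzero $f,g\in\Free_2$ there is an $n$ with $\sigma^n(f)\land g\ne0$. So Theorem~\ref{main}(3) derives the Bernoulli property from an algebraic condition that mentions no measure. When that condition holds for all powers of $\sigma$, mixing gives
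$$
\lim_{n\to\infty}\int\sigma^n(f)\,h\,d\lambda=\frac1{\lambda(U)}\int_Uf\,d\lambda
$$
for every formula $f$ and every probability density $h$ vanishing off $U$. This extends the convergence of averaged truth-values obtained in~\cite[\S2]{Panti}.

Two questions remain open. We do not know whether $U$ must have full measure when $S$ is transitive. Nor do we know whether the hypothesis $\Phi(S)\ne0$ can be removed from Theorem~\ref{flux}.

\section{The twists $T_k$}\label{sec:twists}

Let $o=(1/2,1/2)$ and $\rho(p)=\max(|p_1-1/2|,|p_2-1/2|)$. For $k\ge2$, let $T_k$ slide each square $\rho=\text{const}$, with $1/(k+1)\le\rho\le1/k$, counterclockwise along itself through the arc length $8(1-k\rho)$, and let it fix all other points. The outermost of these squares does not move and the innermost makes a full turn, so $T_k$ is a homeomorphism.

In coordinates centred at $o$, a point $(x,y)$ on a right-hand side goes to
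$$
\Theta^j\bigl(x,\;y+8-(8k+2j)x\bigr),
$$
where $\Theta$ is the rotation by $\pi/2$ and $j$ is the number of corners passed. The linear part of this map lies in $\Gamma$ and fixes $(1/2,1/2)$ modulo $\Zbb^2$. The translation part is therefore integral in the original coordinates too. The other three sides are symmetric, so $T_k$ is a McNaughton homeomorphism.

The map $T_2$ moves the points at small distance $t$ from the boundary through the arc length $16t$. It twists on $\Zbb^2$, with $J_z$ equal to the distance from the boundary.

Let $K$ be the conjugate of $T_6$ by the integer affine map $o+(x,y)\mapsto o+(x,y+2x)$. It is supported in a parallelogram that touches the boundary of the square only at $a=(1/3,0)$ and at $(2/3,1)$. Near $a$ this parallelogram is the cone $\{a+(x,y):0\le x\le y/2\}$. At depth $j$ below its outermost square, $T_6$ slides points through the arc length $48j$. Hence, for small $t>0$,
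\begin{equation}\label{eq:kick}
K\bigl(a+(t/3,\,t)\bigr)=a+(49t/3,\,33t).
\end{equation}
The map in Corollary~\ref{germ} is $S_0=T_2\circ K$.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

After conjugating by $(x,y)\mapsto(y,x)$ if necessary, we assume that the sign in (T3) is positive. A \newword{sector} is a connected component of one of the sets $\{J_z>0\}$; it is mapped onto itself by $\psi_z$. Off finitely many rational rays of a sector we have $J_z(v)=\det(v,r(v))$, where $r(v)$ is primitive and locally constant. By (T2),
$$
D\psi_z(v)\,r(v)=r(\psi_zv).
$$
The curve $J_z=t$ in a sector is a broken line, which we parametrize by lattice length, with velocity $r$. It comes from infinity parallel to one boundary ray of the sector and goes back to infinity parallel to the other. The map $\psi_z$ translates its parameter by $\tau t$, where $\tau$ depends only on the sector and is positive by (T3).

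Let $L\ge1$ bound the norms of the matrices of $S$ and $S^{-1}$, and of the vectors $r(v)$. Choose $\delta>0$ such that $L\delta<1/(2d)$ and $S(z+v)=z+\psi_zv$ for $|v|\le L\delta$. Then choose
$$
0<\varepsilon<\min\bigl(\delta/L,\;1/(3d)\bigr)
$$
so small that, for $0<t<\varepsilon$, each curve $J_z=t$ meets the disc $|v|<\delta$ in a single arc of lattice length greater than $\tau t$, with $\angles{v,r(v)}<0$ before this arc and $\angles{v,r(v)}>0$ after it. This is possible by homogeneity. The translates by $z$ of these arcs are the \newword{level arcs} of level $t$.

We let $N$ be the set of all $z+v$ with $|v|<\delta$ and $J_z(v)<\varepsilon$. Then $V$ is the union of the level arcs. For $p=z+v\in V$ we write $v(p)$, $r(p)$, $J(p)$ for $v$, $r(v)$, $J_z(v)$.

A \newword{passage} is a maximal run of consecutive points of an orbit in $V$. It is finite, and it lies on one level arc. Just before and just after a passage, the orbit is at distance at least $\delta$ from $\Lambda$.

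Let $p$ and $q=S^np$, with $n>0$, be generic points of $V$. We express $A_n(p)$ in the bases $v(p),r(p)$ and $v(q),r(q)$:
$$
A_nv(p)=\alpha\,v(q)+\beta\,r(q),\qquad A_nr(p)=\gamma\,v(q)+\kappa\,r(q).
$$
If $p$ and $q$ are in the same passage, the resulting matrix is the identity. Otherwise we speak of a \newword{return} from $p$ to $q$. The theorem rests on three lemmas, the first of which provides the cone field.

\begin{lemma}\label{cone}
Every return has one of the following three types.
\begin{itemize}
\item \newword{Strict}: $\alpha,\beta,\gamma,\kappa$ are nonzero and have the same sign, and $\alpha\kappa>2J(p)/J(q)$.
\item \newword{Level}: $\alpha=\kappa=1$, $\gamma=0$, $J(p)=J(q)$, and $\beta$ is a positive multiple of $1/d$.
\item \newword{Radial}: $\alpha=1$, $\beta=0$, $\kappa=J(p)/J(q)$, and $\gamma\ge1/J(q)$.
\end{itemize}
\end{lemma}

Let $V^*$ be the set of generic points of $V$ whose orbit has infinitely many passages in both time directions. It has full measure in $V$. Put
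\begin{align*}
Y&=\{p\in V^*: A_n(p)\,r(p)=r(S^np)\text{ whenever }n\in\Zbb,\ S^np\in V\},\\
Z&=\{p\in V^*: A_n(p)\,v(p)=v(S^np)\text{ whenever }n\in\Zbb,\ S^np\in V\}.
\end{align*}
Thus $p\in Y$ if all returns along its orbit are level, and $p\in Z$ if they are all radial.

\begin{lemma}\label{degenerate}
The set $Z$ is null. Almost every $p\in Y$ lies on an invariant simple closed polygon, along which $S$ is an irrational rotation. This polygon meets $V$ in a union of complete level arcs of level $J(p)$.
\end{lemma}

\begin{lemma}\label{unique}
A topologically transitive McNaughton homeomorphism has at most one hyperbolic component.
\end{lemma}

We prove the lemmas in the next three sections, and now deduce the theorem.

Let $p\in V^*\setminus(Y\cup Z)$. Its orbit has a return that is not level and a return that is not radial. Up to sign, all return matrices are nonnegative with positive diagonal, so any return spanning these two is strict. We apply the ergodic theorem to the sets of points that make a strict return in exactly $m$ steps, for $m\ge1$. For almost every $p$ as above we obtain $c>0$ such that, for all large $n$, the interval $[0,n]$ contains at least $cn$ disjoint time intervals over which the orbit makes a strict return.

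We now argue as in Wojtkowski's criterion~\cite{W85}. For $\xi=x\,v(p)+y\,r(p)$ put $Q_p(\xi)=J(p)xy$. If $xy\ge0$, a return from $p$ to $q$ gives
$$
Q_q(A_n\xi)\ge J(q)(\alpha\kappa+\beta\gamma)\,xy=\Bigl(2\alpha\kappa\frac{J(q)}{J(p)}-1\Bigr)Q_p(\xi),
$$
because $\alpha\kappa-\beta\gamma=J(p)/J(q)$. The factor on the right is at least $1$, and exceeds $3$ for a strict return. Moreover $|Q_q(\xi)|\le L\delta|\xi|^2/J(q)$, and almost every orbit comes back infinitely often to points with $J(q)>J(p)/2$. So almost every point of $V^*\setminus(Y\cup Z)$ has a positive Lyapunov exponent. Together with (P1) and Lemma~\ref{degenerate}, this proves~(1).

If the entropy is zero, then $Y$ has full measure in $V$. Hence $J(S^np)=J(p)$ for almost every $p\in V\cap S^{-n}V$, and by continuity for every such $p$. This proves~(2).

An invariant simple closed polygon bounds an invariant open set that is not dense. So if $S$ is transitive then $Y$ is null, and by Lemma~\ref{unique} the set $U$ is a single hyperbolic component. Its pieces $H_0,\ldots,H_{k-1}$ are distinct hyperbolic components of $S^k$. If $S^k$ is transitive, the same lemma gives $k=1$. This proves~(3).

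The condition in~(4) is clearly necessary. If it holds, then all powers of $S$ are transitive and almost every orbit meets $V$. Thus $U$ has full measure, and~(3) applies. \qed

\begin{proof}[Proof of Corollary~\ref{germ}]
Let $S$ agree with $S_0$ near the boundary. Near the corners $S=T_2$, so $S$ twists on $\Zbb^2$. A point close to the boundary, but not on it, travels counterclockwise to the next corner. On the way it is moved by $K$ at most once, since $T_2$ then carries it beyond the parallelogram. It therefore enters $V$ at a level comparable to its initial distance from the boundary.

By the proof above, it suffices to show that almost no point of $Y$ has small level. Suppose that a polygon as in Lemma~\ref{degenerate} has small level $t$. Being invariant, it follows the square at distance $t$ from the boundary until it has crossed the support of $K$. By symmetry we may assume that it contains $a+(t/3,t)$. By~\eqref{eq:kick}, the orbit of that point next enters $V$ at level $33t$. This is a contradiction.
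\end{proof}

\section{Proof of Lemma~\ref{cone}}

Let $p$ be generic, let $v\in p+\Lambda$, and let $r$ be a primitive vector with $0<\det(v,r)<\varepsilon$. Put $v_n=A_n(p)v$ and $r_n=A_n(p)r$. By~\eqref{eq:cong} we have $S^np-v_n\in\Lambda$ for every $n$. Call the time $n$ \newword{outer} if $|v_n|\ge\delta$. A time at which the orbit is at distance at least $\delta$ from $\Lambda$ is outer for every choice of $v$.

The \newword{sign} of the pair $(v,r)$ at an outer time $n$ is the sign of $\angles{v_n,r_n}$. The next lemma is the central observation of the paper.

\begin{lemma}\label{sign}
The sign is nonzero at every outer time. Let $m<n$ be consecutive outer times. Then the signs at $m$ and $n$ agree, with one exception: the times $m<j<n$ form a passage, with $v(S^jp)=v_j$ and $r(S^jp)=r_j$. In that case the sign changes from negative to positive.
\end{lemma}

\begin{proof}
Suppose that a nonzero integer vector $r'$ is written as $r'=\mu v'+e$ with $|e|<1$. Since $|r'|\ge1$,
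$$
\mu\angles{v',r'}=|r'|^2-\angles{e,r'}>0,
$$
so $\angles{v',r'}$ is nonzero and has the sign of $\mu$.

Let $t=\det(v,r)=\det(v_m,r_m)$, and write $r_m=\mu v_m+e$ with $e$ orthogonal to $v_m$. Then $|e|=t/|v_m|<\varepsilon/\delta<1/L$, so the sign at time $m$ is that of $\mu$. If $n=m+1$, applying the matrix of $S$ gives $r_n=\mu v_n+e'$ with $|e'|\le L|e|<1$. So the sign at time $n$ is the same.

Now let $n>m+1$. For $m\le j\le n$ we have $|v_j|\le L\delta$, so there is a single $z$ with $S^jp=z+v_j$, and $v_{j+1}=\psi_zv_j$ for $m\le j<n$. These points are not fixed, so they lie in a sector. Put $t'=J_z(v_m)>0$ and $r'_j=r(v_j)$. The differential of $\psi_z$ maps $v_j,r_j,r'_j$ to $v_{j+1},r_{j+1},r'_{j+1}$. Hence
$$
r_j=\mu v_j+\frac t{t'}\,r'_j\quad(m\le j\le n),\qquad\text{where now }\ \mu=\frac{\det(r_m,r'_m)}{t'}.
$$

If $\mu\ne0$ then $|\mu|\ge1/t'$, because the determinant is an integer. For $j=m$ and $j=n$ we get
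$$
|\mu v_j|\ge\frac\delta{t'}>\frac{Lt}{t'}\ge\Bigl|\frac t{t'}\,r'_j\Bigr|,
$$
so the sign at both times is that of $\mu$.

If $\mu=0$, then $r_j=r'_j$ since both are primitive, and $t'=t<\varepsilon$. This is the exceptional case. The point $v_m$ precedes the level arc and $v_n$ follows it, so the sign changes from negative to positive.
\end{proof}

In particular, the sign never changes from positive to negative. If $p\in V$, the sign of $(v(p),r(p))$ is therefore negative at all outer times before the passage of $p$, and positive at all outer times after it.

Consider now a return from $p$ to $q=S^np$. Write $A=A_n(p)$, write $v,r,t$ for $v(p),r(p),J(p)$, and write $v',r',t'$ for $v(q),r(q),J(q)$. The vector $c=Av-v'$ belongs to $\Lambda$, and
\begin{gather*}
t'\alpha=t'+\det(c,r'),\qquad t'\kappa=t-\det(c,Ar),\\
t'\gamma=\det(Ar,r'),\qquad \alpha\kappa-\beta\gamma=t/t'.
\end{gather*}
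The two determinants involving $c$ are multiples of $1/d$, while $t,t'<1/(3d)$. Thus either $\alpha=1$ or $|\alpha|>2$, and either $\kappa=t/t'$ or $|\kappa|>2t/t'$. This leaves two possibilities:
\begin{itemize}
\item[(a)] $\alpha=1$, $\kappa=t/t'$, and $\beta\gamma=0$;
\item[(b)] $|\alpha\kappa|>2t/t'$, and $\beta\gamma$ is nonzero and has the sign of $\alpha\kappa$.
\end{itemize}
In both cases $\alpha\kappa+\beta\gamma$ has the sign of $\alpha\kappa$, and $(\alpha\gamma)(\beta\kappa)\ge0$.

Choose times $j_1<0<j_2<n<j_3$ at which the orbit of $p$ is at distance at least $\delta$ from $\Lambda$. Let $g_i$ be the pullback of the Euclidean scalar product by the matrix $A_{j_i-n}(q)$. We apply Lemma~\ref{sign} to the pairs at $p$ and at $q$. The signs of $g_i(Av,Ar)$ and $g_i(v',r')$ are then
$$
(-,-)\text{ for }i=1,\qquad(+,-)\text{ for }i=2,\qquad(+,+)\text{ for }i=3.
$$
On the other hand,
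$$
g_i(Av,Ar)=\alpha\gamma\,g_i(v',v')+\beta\kappa\,g_i(r',r')+(\alpha\kappa+\beta\gamma)\,g_i(v',r').
$$
If $\alpha\gamma$ and $\beta\kappa$ were both $\le0$, then $i=2$ would force $\alpha\kappa<0$ and $i=3$ would force $\alpha\kappa>0$. So both are $\ge0$, and at least one is positive. Now $i=1$ forces $\alpha\kappa>0$.

In case~(b) the return is therefore strict. In case~(a) exactly one of $\beta,\gamma$ is positive, and the other is zero. If $\gamma=0$, then $Ar=\kappa r'$, so $\kappa=1$ by primitivity. Since $c=\beta r'\in\Lambda$, the return is level. If $\beta=0$, then $t'\gamma$ is a positive integer, and the return is radial. \qed

\section{Proof of Lemma~\ref{degenerate}}

Let $r$ be primitive and $\det(v,r)=t>0$. Choose an integer vector $\hat r$ with $\det(\hat r,r)=1$, and write $v=t\hat r+\varphi r$. The class of $\varphi$ modulo $t$ does not depend on $\hat r$, and we call it the \newword{phase} of $(v,r)$. Two pairs are $\Gamma$-equivalent if and only if they have the same determinant and the same phase.

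The pairs $(v(p),r(p))$ along a generic passage are all equivalent, so such a passage has a level and a phase. The passages of level $t$ in a sector are parametrized by a circle of length $\tau t$. On this circle the phase increases with unit speed, apart from finitely many nongeneric points. So only finitely many passages have a given level and phase. For $X=Y$ or $X=Z$, let $\nu_X(t,\varphi)$ be the number of them that are contained in $X$.

\begin{lemma}\label{count}
For almost every $t$, the functions $\nu_Y(t,\cdot)$ and $\nu_Z(t,\cdot)$ are constant almost everywhere. The orbit of each point of $Z$ has passages of arbitrarily small level.
\end{lemma}

\begin{proof}
Let $p\in Y$, put $v=v(p)$ and $r=r(p)$, and let $q=S^np$ lie in the next passage. Then $A_nv=v(q)+\beta r(q)$ with $\beta\ge1/d$. The sign of the pair $(v-r/d,\,r)$ is negative just before the passage of $p$, and positive just after that of $q$. By Lemma~\ref{sign} it changes during a passage at whose points $v(\cdot)$ is the image of $v-r/d$. This cannot be the passage of $p$, so it is that of $q$, and $\beta=1/d$.

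Going to the next passage is thus a bijection which shows that $\nu_Y(t,\varphi)=\nu_Y(t,\varphi-1/d)$. For irrational $t$ this rotation of $\Rbb/t\Zbb$ is ergodic, which settles the case of $Y$.

Let $p\in Z$ and $v=v(p)$. Choose a time $n_i$ in the $i$th passage of its orbit, for $i\in\Zbb$, and put $r^{(i)}=A_{n_i}^{-1}r(S^{n_i}p)$. These are primitive vectors in the strip $0<\det(v,\cdot)<\varepsilon$, and $\det(v,r^{(i)})$ is the level of the $i$th passage. We claim that \emph{every} primitive vector $r$ in the strip occurs among them exactly once.

For $w$ in the strip put $x(w)=\angles{v,w}/\det(v,w)$. Since the returns are radial, $r^{(i)}$ is a positive combination of $v$ and $r^{(i+1)}$, so $x(r^{(i)})$ is strictly decreasing. Only finitely many integer vectors of the strip have $x$ in a given bounded interval. Hence $x(r^{(i)})\to\mp\infty$ as $i\to\pm\infty$.

For large positive $i$, the vector $r$ is therefore a positive combination of $v$ and $r^{(i)}$. So the sign of $(v,r)$ is positive just after the $i$th passage. For large negative $i$ it is a positive combination of $-v$ and $r^{(i)}$, so the sign is negative just before the $i$th passage. Lemma~\ref{sign} now proves the claim. Since $v$ has irrational slope, the last statement of the lemma follows.

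Let now $r,\tilde r$ be primitive vectors in the strip of an arbitrary vector $v$. Take a passage in $Z$ containing a point with pair $(gv,gr)$, where $g\in\Gamma$. By the claim, its orbit has exactly one passage whose pair pulls back to $(gv,g\tilde r)$. This defines a bijection between the passages in $Z$ equivalent to $(v,r)$ and those equivalent to $(v,\tilde r)$. Their number is thus a measurable function of $v$ alone, and it is $\Gamma$-invariant. The linear action of $\Gamma$ on $\Rbb^2$ is ergodic~\cite[\S2.2]{Zimmer}, so this function is constant almost everywhere. Taking $v=(t,\varphi)$ and $r=(0,1)$ settles the case of $Z$.
\end{proof}

A radial orbit would thus run through the primitive vectors of a strip in order of slope, as the return map of the horocycle flow does in~\cite{AC}.

\begin{lemma}\label{open}
Let $X=Y$ or $X=Z$. Almost every $p\in X$ lies in an open segment $I$ of its level arc such that length-almost every point of $I$ is in $X$.
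\end{lemma}

\begin{proof}
For almost every $(t,\varphi)$, the number $\nu_X(t,\varphi)$ is the constant of Lemma~\ref{count}, and all passages with this level and phase lie in $V^*$. Let $p_1,\ldots,p_m$ represent these passages. For small $h$, the passages of level $t$ and phase $\varphi+h$ are exactly those through the points $p_i+h\,r(p_i)$.

If $p_i\notin X$, then one of the equalities defining $X$ fails at $p_i$. It then fails on a neighbourhood of $p_i$, since $V$ is open and the relevant iterate is affine there. So $p_i+h\,r(p_i)\notin X$ for all small $h$. As the count is the same for almost every $h$, we must have $p_i+h\,r(p_i)\in X$ for almost every small $h$ whenever $p_i\in X$.
\end{proof}

\emph{The set $Z$ is null.} Suppose otherwise, and take $p\in Z$ and $I$ as in Lemma~\ref{open}. Put $t=J(p)$, and choose $0<s_0<t$ such that $p(s)=p-s\,r(p)$ lies in $I$ for $0\le s\le s_0$. By Lemma~\ref{count} and Poincar\'e recurrence we may assume that $S^np\in V$ and $J(S^np)<s_0$ for some $n>0$.

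Consider the polygonal path $q(s)=S^np(s)$. As long as it stays in $V$ and has level less than $t$, for almost every $s$ there is a radial return from $p(s)$ to $q(s)$. Writing $w=v(q(s))$ and $J=J(q(s))$, we get
$$
\frac{dw}{ds}=-\gamma w-\frac tJ\,r(q(s)),\qquad\gamma\ge\frac1J.
$$
It follows that
$$
\frac{dJ}{ds}=-\gamma J\le-1,\qquad\frac{d|w|}{ds}\le\frac{Lt-|w|}{J}.
$$
Since $Lt<\delta$, the norm $|w|$ stays bounded away from $\delta$. So the path can leave $V$ only by reaching $J=0$, and it does so for some $s<s_0$. At that moment $q(s)$ is a fixed point of $S$, whereas $p(s)\in V$ is not. This is a contradiction.

\emph{The polygons.} Take a recurrent point $p\in Y$ and $I$ as in Lemma~\ref{open}, and put $t=J(p)$. Almost every point of $I$ is in $Y$. So wherever an iterate $S^nI$ lies in $V$, it runs along a level arc of level $t$, in the positive direction. If two iterates of $I$ meet, we may move one of them back to $I\subset V$, and we see that they coincide near the common point.

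Hence $C=\bigcup_nS^nI$ is an injectively immersed oriented $1$-manifold. The map $S$ acts on it preserving orientation and lattice length. Since $p$ is recurrent and its returns preserve the level, $S^np\in I$ for infinitely many $n>0$. Also $p$ is not periodic: by~\eqref{eq:cong}, $S^np=p$ would give $A_n=\mathrm{id}$, which is not the matrix of any return.

The component $C_0$ of $C$ containing $p$ thus admits a nontrivial orientation-preserving isometry. So it is a complete line or a circle. In particular it cannot end inside $V$, and it contains every level arc that it meets. A level arc is longer than $\tau t$, so it overlaps its image. Therefore $SC_0=C_0$, and $S$ translates $C_0$ by $\tau t$.

If $C_0$ were a line, $p$ could not come back to $I$ infinitely often. So $C_0$ is a circle. It is covered by finitely many iterates of $I$, and is therefore a simple closed polygon. The rotation on it is irrational because $p$ is not periodic. \qed

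\section{Proof of Lemma~\ref{unique}}

For smooth surface diffeomorphisms the corresponding result is due to F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures~\cite{RHRHTU}. We adapt their idea of crossing small rectangles. In this section $S$ is any McNaughton homeomorphism.

Let $H$ be a hyperbolic component. A point is \newword{forward typical} for $H$ if the forward Birkhoff averages of all continuous functions at that point converge to their means over $H$. \newword{Backward typical} points are defined in the same way. An \newword{unstable curve} of $H$ is a polygonal arc all of whose points are backward typical for $H$, and length-almost all of whose points are forward typical for $H$. Images of unstable curves under $S$ are unstable curves, and unstable curves of different components are disjoint. By (P2), for almost every point of $H$ the local unstable segment is an unstable curve, and every point of the local stable segment is forward typical.

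Choose a set of positive measure of such points whose segments extend a definite length on both sides, with directions very close to two fixed distinct directions. In suitable affine coordinates, the stable segments make an angle less than $1/100$ with the horizontal, and the unstable ones with the vertical. Let $p_H$ be a density point of this set.

Divide a small square $R$ centred at $p_H$ into $5\times5$ equal cells. The middle third of each cell meets our set in positive measure. Hence, for each row, the stable segments of a set of points of positive measure cross $R$ within that row. The same holds for the columns and the unstable segments. We draw two conclusions.
\begin{itemize}
\item[(i)] There are arbitrarily small quadrilaterals that meet $H$ in positive measure and are bounded by two stable and two unstable segments of $H$. One takes segments in the second and fourth rows and columns.
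\item[(ii)] An unstable curve of a component $H'\ne H$ that meets the central cell is contained in $R$.
\end{itemize}
To prove (ii), note that the curve cannot meet the unstable segments of $H$ in the second and fourth columns. If it left $R$, it would first do so through the top or the bottom. It would then meet all our stable segments in the first row, or all those in the fifth. One of its finitely many straight pieces would meet transversally the stable segments of a set of positive measure. By (P2), a subset of positive length of that piece would be forward typical for $H$. This is impossible, since almost all its points are forward typical for $H'$.

Suppose now that $H\ne H'$ are hyperbolic components, and let $H'_0$ be one of the cyclic pieces of $H'$. Write $D(h)$ for the disc of radius $h$ about $p_H$. By (ii) we can choose $h_1>2h_2>4h_3>0$ with $\lambda(D(h_1))<\lambda(H'_0)$ such that, for $i=1,2$, every unstable curve of $H'$ meeting $D(2h_{i+1})$ is contained in $D(h_i)$. Let $P$ be a quadrilateral for $H'$ as in (i), with $\lambda(P)<\lambda(D(h_3))$.

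For all large $n$, the two stable sides of $S^nP$ have diameter less than $h_3$. For all large $n$ we also have $S^nP\not\subset D(h_1)$. Indeed, $P$ meets some cyclic piece of $H'$ in positive measure, a power of $S$ is mixing on each piece, and no piece fits in $D(h_1)$.

Assume that $S^nP$ meets $D(h_3)$ for such an $n$. It has too small an area to contain this disc, so its boundary meets the disc. Then one of its unstable sides meets $D(2h_3)$, and hence lies in $D(h_2)$. The stable sides then lie in $D(2h_2)$, and so the other unstable side lies in $D(h_1)$. The whole boundary of $S^nP$ is now in $D(h_1)$, and therefore so is $S^nP$. This is a contradiction.

Thus $S^nP$ misses $D(h_3)$ for all large $n$. By Poincar\'e recurrence, no iterate of the interior of $P$ meets the open disc $D(h_3)$. So $S$ is not transitive. \qed

\section{Proof of Theorem~\ref{flux}}

Given $S$ and $S'$, subdivide the complexes so that $S$ maps cells onto cells of $S'$. An oriented edge $E$ and its image have the same lattice length and the same value of $t$. Moreover $P\pi_rP^{-1}=\pi_{Pr}$ for $P\in\Gamma$. By the chain rule, the integer $b(E)$ for $S'\circ S$ is the sum of $b(E)$ for $S$ and $b(SE)$ for $S'$. So $\Phi$ is a homomorphism.

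Consider $T_k$ for $k\ge3$. Each side of the outer square, oriented counterclockwise, has $t=1/2+1/k$, $b=8k$ and lattice length $2/k$. With the opposite orientation it has $t=1/2-1/k$. The sides of the inner square have $t=1/2\pm1/(k+1)$. All other edges with $b\ne0$ lie on the diagonals or their preimages, and have $t=0$. Hence $\Phi_{1/2+1/k}(T_k)=64$, while $\Phi_{1/2+1/k}(T_j)=0$ for $j>k$. The elements $\Phi(T_k)$ are therefore linearly independent.

For the remaining statements we interpret $\Phi$ as a flux through an edge of a tree. The function $F$ below is a concrete form of the index map of a topological full group~\cite{Matui}.

Let $\mathcal T$ be the trivalent planar tree dual to the Farey tessellation; see~\cite{Series}. The group $\Gamma$ acts on it with finite vertex stabilizers. The complementary regions of $\mathcal T$ correspond to the pairs $\pm r$ of primitive vectors, and $\pi_r$ translates the boundary line of the region $\pm r$ by one edge.

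Put $r_0=(0,1)$ and $\pi=\pi_{r_0}$. Fix a vertex $w_0$, and an edge $e$ on the boundary of the region $\pm r_0$, oriented in the direction in which $\pi^{-1}$ translates. For vertices $w,w'$ let $[w,w']\in\{0,\pm1\}$ be the signed number of times that the geodesic from $w$ to $w'$ crosses $e$. Then $[w,w']+[w',w'']=[w,w'']$, and by telescoping
\begin{equation}\label{eq:tel}
\sum_{j\in\Zbb}[\pi^{-j}w,\pi^{-j-b}w]=b\qquad(b\in\Zbb).
\end{equation}

For generic $p$ and $g\in\Gamma$, we reduce $gp$ modulo $\Zbb^2$ into the square, and we put
$$
F(p)=\sum_{g\in\Gamma}\bigl[g^{-1}w_0,\;(A_1(gp)\,g)^{-1}w_0\bigr].
$$
The two vertices in each term are a bounded distance apart. So only a fixed finite set of $g$ can contribute, and $F$ is constant on the cells of a finite polygonal partition.

\begin{lemma}\label{jump}
If $\Phi(S)\ne0$, then $F$ is nonzero on a set of positive measure.
\end{lemma}

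\begin{proof}
Let $\Phi_t(S)\ne0$. Reversing an edge changes the signs of both $t(E)$ and $b(E)$, so $\Phi_0=0$ and we may take $0<t<1$. We compute the jump of $F$ as $p$ crosses the line $x=t$ from left to right, at a point $(t,y)$ with $y$ irrational.

The term indexed by $g$ can change only if $gp$ crosses an edge $E$ parallel to $gr_0$. Orient $E$ by $gr_0$; then $t(E)=t$. For each oriented edge $E$ with $t(E)=t$, choose $g_E\in\Gamma$ mapping $r_0$ to its direction. The relevant $g$ are then the $g_E\pi^j$ with $g_E\pi^jp\in E$. For such $g$ we have $P_+g=P_-g\,\pi^{b(E)}$. With $w_E=(P_-g_E)^{-1}w_0$, the jump is therefore
$$
\sum_{t(E)=t}\ \sum_{j:\;g_E\pi^jp\in E}\bigl[\pi^{-j}w_E,\;\pi^{-j-b(E)}w_E\bigr].
$$
For fixed $E$ and $j$, the set of $y\in\oi$ with $g_E\pi^jp\in E$ has measure $|E|$. By~\eqref{eq:tel}, the average of the jump over $y$ is $\Phi_t(S)\ne0$.
\end{proof}

Let $S$ be ergodic, with $\Phi(S)\ne0$. Almost every orbit is infinite, so by~\eqref{eq:cong} the matrices $A_n(p)$ are pairwise distinct. The vertices $w_n=A_n(p)^{-1}w_0$ then form a path with bounded steps that visits each vertex finitely often. It converges to an end $\xi^\pm(p)$ of $\mathcal T$ as $n\to\pm\infty$.

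The map $g\mapsto A_1(gp)\,g$ is a permutation of $\Gamma$. Grouping the terms of $F(p)$ by its orbits, we see that $F(p)$ is a sum of net numbers of crossings of $e$ by translates of such paths. A path whose two ends coincide has net number zero. By Lemma~\ref{jump} and ergodicity, $\xi^+(p)\ne\xi^-(p)$ almost everywhere. Let $\ell(p)$ be the geodesic joining the two ends. It satisfies $\ell(Sp)=A_1(p)\,\ell(p)$.

Suppose that $\ell(p)$ bounds a region $\pm r_p$ for almost every $p$. Then the distance from $\det(p,r_p)$ to the nearest integer is an $S$-invariant function. It takes each value on a countable union of lines, which contradicts ergodicity.

So almost every $\ell(p)$ contains a \newword{switch}, that is, an edge at one endpoint of which it turns left and at the other right. For each switch consider the last step at which the path crosses it. The points $p$ for which the step from $w_0$ to $w_1$ is such a last step form a set of positive measure. By the ergodic theorem there is $c>0$ such that, for large $n$, at least $cn$ switches are crossed for the last time between times $0$ and $n$. All but a bounded number of them separate $w_0$ from $w_n$.

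Consequently $A_n(p)^{-1}$ is, up to factors from a finite set, a word in the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ with at least $cn-O(1)$ alternations. A word with $m$ alternations has norm at least the $m$th Fibonacci number. Hence the Lyapunov exponent is positive.

By (P1), the square is a single hyperbolic component, and the entropy is positive. If all powers of $S$ are ergodic, there is only one cyclic piece, and $S$ is Bernoulli. \qed

\end{document}
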